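\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\enCat}[1]{{#1}\mbox{-}\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Setlc}{\mathbf{Set}_{lc}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Bicat}{\mathbf{BICAT}}
\newcommand{\twoCAT}{2\mbox{-}\mathbf{CAT}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Act}{\mathrm{Act}}
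\newcommand{\ob}{\mathrm{ob}}
\newcommand{\one}{\mathbf{1}}

\title{A direct proof that enrichment preserves limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujii and Lack proved that the passage from a bicategory $\B$ to the 2-category $\enCat{\B}$, regarded as lying over sets, preserves every weighted limit that exists in the 2-category of bicategories, lax functors and icons. We prove this directly from the definition of limit. A 2-functor into $\enCat{\B}$ with prescribed underlying sets and functions amounts to one lax functor into $\B$ and one icon, subject to two equations, and the universal property of a limit applies to such data as they stand. The argument needs no restriction on the size of the weight, and it covers bilimits as well.
\end{abstract}

\section{Introduction}

A functor from a category $A$ to $\Set$ can be presented as a single set, the disjoint union of its values, on which the morphisms of $A$ act. Diagrams of monoids in a monoidal category $\mathscr{V}$ have a similar presentation. View $\mathscr{V}$ as a one-object bicategory, and the source and target maps $s,t\colon \mathrm{mor}(A)\to\ob(A)$ as functors between discrete categories. Then a functor $A\to\mathbf{Mon}(\mathscr{V})$ is a lax functor $\CC\colon\ob(A)\to\mathscr{V}$ with a unital and associative action $\CC s\Rightarrow\CC t$, the action being an icon in the sense of \cite{Lack-icons}.

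The same holds for 2-dimensional diagrams of categories enriched in a bicategory, and we shall see that this fact suffices to prove the main theorem of Fujii and Lack \cite[Theorem~2.1]{FL24}. To state that theorem, write $X_c$ for the chaotic category on a set $X$, which has exactly one morphism between any two objects. For a bicategory $\B$, a $\B$-category $\CC$ with object set $X$ is a lax functor $X_c\to\B$ \cite{Benabou,Street}. It thus has
\begin{itemize}
\item an extent $|x|\in\ob(\B)$ for each $x\in X$;
\item hom 1-cells $\CC(x,x')\colon|x|\to|x'|$; and
\item identity and composition 2-cells $j_x\colon 1_{|x|}\Rightarrow\CC(x,x)$ and $M\colon\CC(x',x'')\,\CC(x,x')\Rightarrow\CC(x,x'')$.
\end{itemize}
Taking object sets is a 2-functor $\ob\colon\enCat{\B}\to\Setlc$, where $\Setlc$ consists of sets, functions, and exactly one 2-cell between any two parallel functions. Change of base then gives a 2-functor
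\[
\Enr_\one\colon\Bicat\to\twoCAT/\Setlc,\qquad \B\mapsto(\ob\colon\enCat{\B}\to\Setlc),
\]
on the 2-category of bicategories, lax functors and icons. The theorem asserts that $\Enr_\one$ preserves weighted limits.

The proof in \cite{FL24} uses the completeness of $\twoCAT/\Setlc$ to form a comparison map, and tests this map against a strong generator. For each member of the generator, a hom 2-functor is identified with a comma object of representables in $[\Bicat,\CAT]$. This step rests on a two-variable description of $\B$-natural transformations \cite[Lemma~2.2]{FL24}, whose verification is left to the reader. A change of universe then removes the size restriction on the weight.

In Section~\ref{sec:limits} we instead check the required universal property itself. The generator, the completeness of the slice, the comparison map, the limits of representables and the change of universe are then all unnecessary. What remains is Lemma~\ref{lem:actions}, which we prove in full, and the definition of limit. We do keep one idea from \cite{FL24}: an icon between lax functors on $\{0<1\}\times X_c$ encodes a $\B$-natural transformation in its two-variable form. We replace $\{0<1\}$ by a whole hom-category, at the cost of the two one-line identities \eqref{eq:comp}.

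The other close precedent is \cite{FL25}, where Fujii and Lack show that $\Enr_\one$ has no left 2-adjoint, but acquires one when extended to virtual double categories. Lemma~\ref{lem:actions} may be seen as a counterpart of that adjunction which stays inside $\Bicat$. Staying there matters, because the inclusion of $\Bicat$ into virtual double categories does not preserve limits (Remark~\ref{rmk:vdc}). The constructions appearing in the lemma are standard. The diagram $E_\bullet$ below is the truncated nerve of the double category of elements of Grandis and Par\'e (see \cite{MSV}), and our actions are the internal actions, or lax descent data, of \cite{JT,LN} for the indexed category $\Bicat(-,\B)$. No results about these constructions are used.

In Section~\ref{sec:slices} we read off from the same lemma the isomorphism $\enCat{(\B/\XX)}\cong\enCat{\B}/\XX$ that motivated \cite{FL24}.

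\section{Preservation of limits}\label{sec:limits}

As in \cite{FL24}, \emph{small} and \emph{large} refer to two universes $\mathcal{U}_0\in\mathcal{U}_1$. The objects of $\Bicat$, $\twoCAT$ and $\CAT$ are large, and those of $\enCat{\B}$ and $\Setlc$ are small. Slices are strict. Categories are regarded as locally discrete bicategories. We write $\circ$ and $*$ for vertical and horizontal composition of 2-cells, and use juxtaposition for composition of 1-cells and for whiskering.

Let $P\colon\A\to\Setlc$ be any object of $\twoCAT/\Setlc$, and put
\[
\Lift_P(\B)=(\twoCAT/\Setlc)(P,\Enr_\one\B).
\]
An object of this category is a \emph{lift} of $P$: a 2-functor $\Phi\colon\A\to\enCat{\B}$ with $\ob\,\Phi=P$. A morphism is a 2-natural transformation whose components are the identity on objects.

Abbreviate $(Pf)(x)$ to $fx$. The assignment $(f,x)\mapsto fx$ extends uniquely to a functor $\A(a,b)\times(Pa)_c\to(Pb)_c$, as the codomain is chaotic. So we have large categories
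\[
E_0=\coprod_a(Pa)_c,\qquad
E_1=\coprod_{a,b}\A(a,b)\times(Pa)_c,\qquad
E_2=\coprod_{a,b,c}\A(b,c)\times\A(a,b)\times(Pa)_c
\]
and functors $s,t\colon E_1\to E_0$, $i\colon E_0\to E_1$ and $p,q,m\colon E_2\to E_1$ given by
\begin{align*}
s(f,x)&=x, & t(f,x)&=fx, & i(x)&=(1_a,x),\\
p(h,f,x)&=(f,x), & q(h,f,x)&=(h,fx), & m(h,f,x)&=(hf,x).
\end{align*}
They satisfy $si=ti=1$, $sm=sp$, $tp=sq$ and $tm=tq$.

\begin{definition}
An \emph{action} over $P$ in a bicategory $\B$ is a lax functor $\CC\colon E_0\to\B$ with an icon $\rho\colon\CC s\Rightarrow\CC t$ such that
\begin{equation}\label{eq:action}
\rho i=1_\CC,\qquad \rho m=\rho q\circ\rho p.
\end{equation}
A \emph{morphism of actions} $(\CC,\rho)\to(\CC',\rho')$ is an icon $\tau\colon\CC\Rightarrow\CC'$ such that
\begin{equation}\label{eq:morphism}
\tau t\circ\rho=\rho'\circ\tau s.
\end{equation}
These form a category $\Act_P(\B)$, which is 2-functorial in $\B$ by postcomposition.
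\end{definition}

\begin{theorem}[Fujii--Lack]\label{thm:main}
Every weighted limit that exists in $\Bicat$ is preserved by $\Enr_\one\colon\Bicat\to\twoCAT/\Setlc$.
\end{theorem}

\begin{proof}
Let $\lambda\colon F\to\Bicat(\LL,S-)$ exhibit $\LL$ as the limit of $S\colon\D\to\Bicat$ weighted by $F\colon\D\to\CAT$. This means that, for each bicategory $\I$, composition with $\lambda$ is an isomorphism of categories
\begin{equation}\label{eq:limit}
\Bicat(\I,\LL)\to[\D,\CAT]\bigl(F,\Bicat(\I,S-)\bigr).
\end{equation}
The limit is preserved just when the same holds with $\Lift_P$ in place of $\Bicat(\I,-)$, for each $P$. By Lemma~\ref{lem:actions} below we have $\Lift_P\cong\Act_P$, so we must show that composition with $\lambda$ is an isomorphism
\begin{equation}\label{eq:goal}
\Act_P(\LL)\to[\D,\CAT]\bigl(F,\Act_P(S-)\bigr).
\end{equation}

An object on the right is a 2-natural transformation $\CC_\bullet\colon F\to\Bicat(E_0,S-)$ with a modification $\rho_\bullet\colon\CC_\bullet s\to\CC_\bullet t$, satisfying \eqref{eq:action} at each $w\in Fd$. (Naturality of $\rho_w$ in $w$ says that the morphisms of $Fd$ are sent to morphisms of actions.) By \eqref{eq:limit} for $E_0$, we have $\CC_\bullet=\lambda\CC$ for a unique lax functor $\CC\colon E_0\to\LL$. By \eqref{eq:limit} for $E_1$, we have $\rho_\bullet=\lambda\rho$ for a unique icon $\rho\colon\CC s\Rightarrow\CC t$. The equations \eqref{eq:action} for $\rho$ hold after composition with $\lambda$, so they hold by \eqref{eq:limit} for $E_0$ and $E_2$. Thus \eqref{eq:goal} is bijective on objects.

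A morphism between the images of $(\CC,\rho)$ and $(\CC',\rho')$ is a modification $\lambda\CC\to\lambda\CC'$ satisfying \eqref{eq:morphism} at each $w$. By \eqref{eq:limit} for $E_0$ it is $\lambda\tau$ for a unique icon $\tau$, and by \eqref{eq:limit} for $E_1$ this $\tau$ satisfies \eqref{eq:morphism}. Thus \eqref{eq:goal} is fully faithful.
\end{proof}

To prove the lemma we use generalized elements, so that the calculations are those of ordinary category theory. By an \emph{arrow} $u\colon x\to x'$ of a $\B$-category $\CC$ we mean any 2-cell of $\B$ with codomain $\CC(x,x')$. Arrows compose by $v\cdot u=M\circ(v*u)$. We suppress the associativity and unit constraints of $\B$, as coherence allows \cite{MP}; this composition is then associative, with units $j_x$. A 2-cell $\varphi$ with domain $\CC(x,x')$ acts on arrows by $\varphi(u)=\varphi\circ u$, and is determined by its action, as one sees by taking $u$ to be an identity 2-cell.

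In this notation the axioms for a $\B$-functor $T\colon\CC\to\DD$ and for a $\B$-natural transformation $\alpha\colon T\Rightarrow U$, with components $\alpha_x\colon 1_{|x|}\Rightarrow\DD(Tx,Ux)$, read
\[
T(j_x)=j_{Tx},\qquad T(v\cdot u)=T(v)\cdot T(u),\qquad \alpha_{x'}\cdot T(u)=U(u)\cdot\alpha_x.
\]
For $\beta\colon U\Rightarrow V$, and for $\gamma\colon T'\Rightarrow U'$ between $\B$-functors out of $\DD$, the 2-category structure of $\enCat{\B}$ is given by
\[
(1_T)_x=j_{Tx},\qquad(\beta\circ\alpha)_x=\beta_x\cdot\alpha_x,\qquad(\gamma*\alpha)_x=\gamma_{Ux}\cdot T'(\alpha_x).
\]

\begin{lemma}\label{lem:actions}
There is an isomorphism of categories $\Lift_P(\B)\cong\Act_P(\B)$, 2-natural in $\B$.
\end{lemma}

\begin{proof}
Define the \emph{diagonal} of $\alpha\colon T\Rightarrow U$ to be the family of 2-cells $\overline\alpha\colon\CC(x,x')\Rightarrow\DD(Tx,Ux')$ with $\overline\alpha(u)=\alpha_{x'}\cdot T(u)$. The unit laws give
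\begin{equation}\label{eq:unit}
\overline{1_T}=T,\qquad\overline\alpha(j_x)=\alpha_x,
\end{equation}
and for arrows $u\colon x\to x'$ and $v\colon x'\to x''$ we have
\begin{equation}\label{eq:comp}
\begin{aligned}
\overline{\beta\circ\alpha}\,(v\cdot u)&=\beta_{x''}\cdot\alpha_{x''}\cdot T(v)\cdot T(u)=\beta_{x''}\cdot U(v)\cdot\alpha_{x'}\cdot T(u)=\overline\beta(v)\cdot\overline\alpha(u),\\
\overline{\gamma*\alpha}\,(u)&=\gamma_{Ux'}\cdot T'(\alpha_{x'})\cdot T'(T(u))=\gamma_{Ux'}\cdot T'(\overline\alpha(u))=\overline\gamma(\overline\alpha(u)).
\end{aligned}
\end{equation}

\emph{The data.} A lax functor $\CC\colon E_0\to\B$ is a family of $\B$-categories $\CC_a$ with object sets $Pa$. A morphism $(f,x)\to(g,x')$ of $E_1$ is a 2-cell $\theta\colon f\Rightarrow g\colon a\to b$ of $\A$. So an icon $\rho\colon\CC s\Rightarrow\CC t$ requires that $|x|=|fx|$ for all $(f,x)$, and consists of 2-cells $\rho_\theta\colon\CC_a(x,x')\Rightarrow\CC_b(fx,gx')$, one for each $\theta$, $x$ and $x'$, such that
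\begin{equation}\label{eq:icon}
\rho_{1_f}(j_x)=j_{fx},\qquad\rho_{\theta'\circ\theta}(v\cdot u)=\rho_{\theta'}(v)\cdot\rho_\theta(u).
\end{equation}
We claim that these icons correspond bijectively, via $\rho_\theta=\overline{\Phi\theta}$, to families of functors $\Phi\colon\A(a,b)\to\enCat{\B}(\CC_a,\CC_b)$ with $\ob(\Phi f)=Pf$. Given $\Phi$, the equations \eqref{eq:icon} follow from \eqref{eq:unit} and \eqref{eq:comp}, and \eqref{eq:unit} recovers $\Phi$ as
\begin{equation}\label{eq:recover}
(\Phi f)(u)=\rho_{1_f}(u),\qquad(\Phi\theta)_x=\rho_\theta(j_x).
\end{equation}
Given $\rho$, define $\Phi$ by \eqref{eq:recover}. Then $\Phi f$ is a $\B$-functor by \eqref{eq:icon}. Applying \eqref{eq:icon} to $\rho_{\theta\circ1_f}(j_{x'}\cdot u)$ and to $\rho_{1_g\circ\theta}(u\cdot j_x)$ gives
\[
(\Phi\theta)_{x'}\cdot(\Phi f)(u)=\rho_\theta(u)=(\Phi g)(u)\cdot(\Phi\theta)_x,
\]
so $\Phi\theta$ is $\B$-natural with diagonal $\rho_\theta$. Finally, \eqref{eq:icon} with $u=v=j_x$ says that $\Phi$ preserves identity 2-cells and vertical composition. This proves the claim.

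\emph{The equations.} An icon $\tau\colon\CC\Rightarrow\CC'$ is a family of identity-on-objects $\B$-functors $\tau_a\colon\CC_a\to\CC'_a$, and icons compose as these families do. In components, \eqref{eq:action} and \eqref{eq:morphism} read
\[
\rho_{1_{1_a}}=1,\qquad\rho_{\psi*\theta}=\rho_\psi\circ\rho_\theta,\qquad\tau_b\circ\rho_\theta=\rho'_\theta\circ\tau_a.
\]
By \eqref{eq:unit} and \eqref{eq:comp}, these are obtained by taking diagonals in the equations
\[
\Phi(1_{1_a})=1_{1_{\CC_a}},\qquad\Phi(\psi*\theta)=\Phi\psi*\Phi\theta,\qquad1_{\tau_b}*\Phi\theta=\Phi'\theta*1_{\tau_a},
\]
which say that $\Phi$ is a 2-functor and that $\tau$ is 2-natural. By \eqref{eq:unit}, taking diagonals loses nothing. Indeed, the cases where $\theta$ and $\psi$ are identities give the required equalities of $\B$-functors, whose object functions already agree because $P$ is a functor; and parallel $\B$-natural transformations with the same diagonal are equal. Hence $\Lift_P(\B)\cong\Act_P(\B)$.

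\emph{Naturality.} Let $H\colon\B\to\B'$ be a lax functor with unit constraint $H_0$. Change of base along $H$ sends $\CC_a$ to $H\CC_a$, whose identities are $H(j_x)\circ H_0$. It applies $H$ to the 2-cells making up a $\B$-functor, and sends a component $\alpha_x$ to $H(\alpha_x)\circ H_0$. It therefore commutes with \eqref{eq:recover}, since
\[
H(\rho_\theta\circ j_x)\circ H_0=H(\rho_\theta)\circ\bigl(H(j_x)\circ H_0\bigr).
\]
An icon $\sigma\colon H\Rightarrow H'$ induces the same family $\sigma\CC_a$ on both sides.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} never forms a limit in $\twoCAT/\Setlc$, and never refers to the size of $\D$ or of the categories $Fd$. It therefore applies unchanged to weights of any size, the case treated separately in \cite[Remark~2.3]{FL24}.
\end{remark}

\begin{remark}
The same argument shows that $\Enr_\one$ preserves bilimits. In that case $\lambda$ is pseudonatural, the codomains of \eqref{eq:limit} and \eqref{eq:goal} consist of pseudonatural transformations and modifications, and \eqref{eq:limit} is an equivalence. The functor \eqref{eq:goal} is fully faithful exactly as before. Given an object $(\CC_\bullet,\rho_\bullet)$ of its codomain, choose $\CC$ and an invertible modification $\kappa\colon\lambda\CC\to\CC_\bullet$. Then $(\lambda\CC,(\kappa t)^{-1}\circ\rho_\bullet\circ\kappa s)$ is an isomorphic object, and it lies in the image of \eqref{eq:goal} as before. So \eqref{eq:goal} is an equivalence.
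\end{remark}

\begin{remark}\label{rmk:vdc}
One cannot obtain Theorem~\ref{thm:main} merely by composing the right 2-adjoint of \cite{FL25} with the inclusion of $\Bicat$ into virtual double categories. Take two monoids with different underlying sets, viewed as lax functors from the terminal bicategory to the one-object bicategory $(\Set,\times)$. Their equalizer in $\Bicat$ is empty, because every non-empty bicategory has a 1-cell. Their equalizer among virtual double categories is non-empty, because they agree on the virtual double category with one object, its vertical identity, and no horizontal morphisms. A similar failure, for the inclusion of monoidal categories into $\Bicat$, is noted in \cite{FL25}.
\end{remark}

\section{Oplax limits and slices}\label{sec:slices}

Every 1-cell of $\Bicat$ has an oplax limit, by \cite{Lack-lax} and \cite[Section~6.2]{Lack-icons}. Write $\B/\XX$ for the oplax limit of a $\B$-category $\XX\colon X_c\to\B$. By definition, $\Bicat(\I,\B/\XX)$ is isomorphic, naturally in $\I$, to the comma category of triples
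\[
(\CC\colon\I\to\B,\quad\xi\colon\I\to X_c,\quad G\colon\CC\Rightarrow\XX\xi).
\]
All icons between lax functors into $X_c$ are identities. So a morphism $(\CC,\xi,G)\to(\CC',\xi',G')$ requires $\xi=\xi'$, and is then an icon $\tau\colon\CC\Rightarrow\CC'$ with $G'\circ\tau=G$.

In \cite[Section~4]{FL24} the following result is deduced from Theorem~\ref{thm:main} by means of fibrations in $\twoCAT$. Lemma~\ref{lem:actions} gives it directly.

\begin{theorem}[Fujii--Lack]
For every $\B$-category $\XX$ there is an isomorphism of 2-categories $\enCat{(\B/\XX)}\cong\enCat{\B}/\XX$.
\end{theorem}

\begin{proof}
Fix $P\colon\A\to\Setlc$. By the universal property above, an action over $P$ in $\B/\XX$ is an action $(\CC,\rho)$ in $\B$, together with $\xi\colon E_0\to X_c$ and $G\colon\CC\Rightarrow\XX\xi$ such that $\xi t=\xi s$ and $Gt\circ\rho=Gs$. Let $\Phi$ be the lift corresponding to $(\CC,\rho)$. The pair $(\xi,G)$ is a family of $\B$-functors $G_a\colon\Phi a\to\XX$, and the two equations say that $G_b(fx)=G_ax$ and $G_b\circ\overline{\Phi\theta}=G_a$. By \eqref{eq:unit} and \eqref{eq:comp}, these are equivalent to $G_b\,\Phi f=G_a$ and $1_{G_b}*\Phi\theta=1_{G_a}$.

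Thus lifts of $P$ to $\enCat{(\B/\XX)}$ correspond bijectively to 2-functors $\A\to\enCat{\B}/\XX$ over $\Setlc$. The bijection is natural in $P$, since by \eqref{eq:recover} restricting a lift along a 2-functor $\A'\to\A$ corresponds to restricting the action. The Yoneda lemma now gives the isomorphism.
\end{proof}

\end{document}
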